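\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Conserved Currents in Conformal Field Theory and a Lower Bound on Scaling Dimensions at Large Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}\quad
A unitary conformal field theory with a conserved $U(1)$ current is considered in $d\ge3$ spacetime dimensions. The current is assumed to obey polynomial energy bounds and to generate a local net of von Neumann algebras. It will be shown that the lowest scaling dimension at charge $q$ satisfies $\Delta(q)\ge c|q|(\log(2+|q|))^{-\kappa}$. Hence the exponent governing the growth of $\Delta(q)$ is at least $1$, the value attained by the free scalar field. No effective description of the states of large charge is assumed, and theories with a moduli space are not excluded. In three dimensions, scale invariant energy bounds alone will be shown to give $\Delta(q)\ge c|q|$. The proof estimates the response of a charged ground state to an external gauge potential. Its main ingredient is the fact that such a state is close to the vacuum on distances below $\Delta^{-1/(d-2)}$.}

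\section{Introduction}

In a conformal field theory with a $U(1)$ symmetry, let $\Delta(q)$ be the lowest scaling dimension occurring at charge $q$. Equivalently, $\Delta(q)$ is the lowest energy on the unit sphere in the sector of charge $q$. In two dimensions the Sugawara construction bounds $\Delta(q)$ from below by a multiple of $q^2$. In dimension $d\ge3$ there is no such construction, and what is known about large $q$ comes from examples and from effective field theory. Superfluid ground states and Fermi seas give $\Delta(q)\sim q^{d/(d-1)}$ \cite{HORW,MPRS}. Free scalar fields, and theories with a moduli space on which the symmetry is broken, give $\Delta(q)\sim q$ \cite{CRS}.

It is believed, but has not been proved, that this list is complete; see \cite[Sec.~4]{AP} and \cite[Sec.~1]{PS}. The most basic part of this belief is that $\Delta(q)$ cannot grow like $q^\alpha$ with $\alpha<1$. This would also follow, along the multiples of some charge $q_0$, from the charge convexity conjecture of Aharony and Palti \cite{AP}, which implies $\Delta(nq_0)\ge n\Delta(q_0)$. The original form of that conjecture, with $q_0$ of order one, is false \cite{SW}. Its asymptotic form has been studied within effective theories \cite{OP,CFGMR,PS}, and the bootstrap analyses \cite{JMZ,KM} start from an assumed macroscopic limit. These approaches presuppose some knowledge of the ground state. We are not aware of an earlier bound of the form $\Delta(q)\ge c|q|^\alpha$, for any $\alpha>0$, that is derived from general principles in $d\ge3$.

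In this article we prove
\begin{equation}\label{main}
\Delta(q)\ \ge\ \frac{c\,|q|}{(\log(2+|q|))^{\kappa}}
\end{equation}
for every theory in $d\ge3$ whose current obeys energy bounds and is strongly local. Thus all exponents $\alpha<1$ are excluded. The exponent $1$ is optimal, since the free complex scalar field has $\Delta(q)=(d-2)|q|/2$. We remove the logarithm in $d=3$ under scale invariant energy bounds, but we have not been able to remove it in general. The constants depend on the theory. For $c$ this is unavoidable \cite[Sec.~4]{PS}.

The current is essential here. Take a sequence of complex generalized free scalar fields with dimensions $n=d,d+1,\dots$ and arbitrary integer charges $q_n$. The resulting theory is local and conformal and has discrete spectrum. But $\Delta(q_n)\le n$, however fast $q_n$ grows.

Let us explain the argument. By Bogoliubov's formula \cite{BS}, the smeared current $J(a)$ is the first order response of the theory to an external potential $a$. Choose $a$ so that it performs a position dependent gauge transformation during a time $\eps$. To second order, the energy transferred to the state is a smeared Schwinger term \cite{Schwinger}, which in the vacuum is of order $\eps^{2-d}$. In a ground state of charge $q$ and energy $\Delta$, conformal symmetry forces this term to be at least of order $q^2/\Delta$. At $\eps=1/\Delta$ the energy bounds control it from above, and one obtains $q^2\lesssim\Delta^{d-1}$. This settles the case $d=3$.

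For $d\ge4$ one needs the vacuum estimate at the much larger scale $\eps=\Delta^{-1/(d-2)}$. We show that the ground state is indeed close to the vacuum below that scale. This alone does not suffice, because the current is unbounded and rare large values could dominate the Schwinger term. We therefore compare the current with a bounded version of itself. When $\eps$ is halved, the Schwinger term increases by the expectation value of a sum of squares, and truncation can only decrease such a quantity. Up to controlled errors, the contribution of the large values is therefore no greater at the scale $\Delta^{-1/(d-2)}$ than at the scale $1/\Delta$, where it is negligible.

Several of the ingredients have a history. Bounding a commutator by an energy weighted sum rule is the method of Bogoliubov's inequality \cite{MW,Stringari}. Sum rules for broken boosts and dilations in states of large charge were derived in \cite{KMPR}. Positivity of the current response was used to bound superfluid stiffnesses in \cite{PTR}. The power $r^{d-2}$ in our comparison with the vacuum is familiar from relative entropy \cite{CTT}, and $\Delta^{-1/(d-2)}$ is the length set by the condensate on a moduli space \cite{CRS}.

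The article is arranged as follows. Sec.~2 states the assumptions. In Sec.~3 we derive the sum rule, decompose the Schwinger term into local contributions, and treat $d=3$. Sec.~4 compares charged ground states with the vacuum. The bounded current is constructed in Sec.~5, using a moment estimate which is proved in Appendix~A. The main theorem is obtained in Sec.~6, and Sec.~7 contains some concluding remarks.

\section{The conformal current}

We work on the cylinder $M=\R\times S^{d-1}$, $d\ge3$, on which the universal cover $G$ of the conformal group acts \cite{LM}. We regard $M$ as a subset of $\R^{1+d}$, with points $(t,x)$, $|x|=1$. Two points of $M$ with $|t-t'|<|x-x'|$ are spacelike separated. By $B_r(p)$ we denote Euclidean balls in $\R^{1+d}$.

A \emph{test function} or \emph{test form} is a smooth complex function or one-form on $\R^{1+d}$ which, with all its derivatives, decreases rapidly in $t$, locally uniformly in $x$. The \emph{rescaling} of a test form $a$ at $(p,\eps)$ is the form with components
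\[
a^{p,\eps}_\mu(y)=\eps\,a_\mu(p+\eps y),\qquad y\in\R^{1+d}.
\]
We write $\|u\|_N=\max_{|m|\le N}\sup_y(1+|y|)^N|\partial^mu(y)|$. Scalar products are antilinear in the first entry. Our assumptions are the following.

\begin{itemize}
\item[(H1)] $U$ is a unitary representation of $G$ on a Hilbert space $\cH$. The generator $H$ of the translations in $t$ is nonnegative, and its spectrum is a discrete set. There is an invariant unit vector $\Omega$. Up to a factor, it is the only vector invariant under the translations of Minkowski space. We put $\cD=\bigcap_j{\rm dom}\,H^j$.

\item[(H2)] $J$ is a linear map from test forms to operators $\cD\to\cD$, and $J(a)$ depends only on the pull-back of $a$ to $M$. It satisfies
\[
J(\bar a)\subset J(a)^*,\qquad U(g)J(a)U(g)^{-1}=J(g_*a),\qquad J(d\varphi)=0
\]
for $g\in G$ and test functions $\varphi$. Currents with spacelike separated supports commute. There is a selfadjoint $Q$ with integer spectrum and $Q\Omega=0$, whose unitary group commutes with $U$ and $J$, such that $J(f(t)dt)=(\int f)\,Q$ on $\cD$.

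\item[(H3)] There are $C,N,k,k_0\ge0$, with $N,k$ integers, such that for all $p$, all $0<\eps\le1$ and all $\Phi\in\cD$,
\[
\|J(a)\Phi\|\le C\,(1+|\log\eps|)^{k_0}\,\|a^{p,\eps}\|_N\,\|(1+\eps H)^k\Phi\| .
\]

\item[(H4)] Let $\cA(O)$ be the von Neumann algebra generated by the polar decompositions of the closures of all $J(a)$ with $M\cap\supp a\subset O$. Algebras of spacelike separated subsets of $M$ commute, and $\Omega$ is separating for $\cA(B_r(p))$ if $r$ is small.
\end{itemize}

Condition (H3), with $k_0=0$, follows from the usual polynomial energy bounds on Minkowski space (cf.\ \cite{FH}). These say that $\|J(a)(1+P_0)^{-k}\|\le C\|a\|_{C^N}$ for $a$ supported in the unit ball. Indeed, a partition of unity reduces (H3) to forms supported in a ball of radius of order $\eps$, and a dilation replaces $P_0$ by $\eps P_0$. Finally $\|P_0^j\Phi\|\le C_j\|(1+H)^j\Phi\|$, because $0\le P_0\le2H$ and $P_0$ changes the eigenvalues of $H$ by $0$ or $\pm1$. We admit the logarithm because the low modes of a massless scalar field produce one in $d=3$.

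Condition (H4) holds whenever the current is affiliated with the observables of a local field net with the Reeh--Schlieder property. All four conditions hold, for example, for the free complex scalar field in $d\ge4$. No stress tensor is required.

For each $q$ in the spectrum of $Q$, let $\Delta(q)$ be the lowest eigenvalue of $H$ on $\ker(Q-q)$. If $H\Phi=0$, then $P_0\Phi=0$, so $\Phi$ is a multiple of $\Omega$. Hence there is $\delta>0$ with $\Delta(q)\ge\delta$ for all $q\ne0$.

We need one family of conformal generators. For $e\in\R^d$ let $D_e$ be the generator belonging to the conformal Killing field
\[
\xi_e=\cos t\,\nabla(e\cdot x)-\sin t\,(e\cdot x)\,\partial_t ,
\]
where $\nabla$ is the gradient on the sphere. It is linear in $e$. For $|e|=1$, the flow of $\xi_e$ is the dilation $y\mapsto{\rm e}^{-\tau}y$ of the Minkowski space centred at $(0,e)$. The commutation relations of $sl_2(\R)$ give
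\begin{equation}\label{sl2}
D_e=D_e^++D_e^-,\qquad[H,D_e^\pm]=\pm D_e^\pm,\qquad[D_e^-,D_e^+]=\tfrac12H\qquad(|e|=1).
\end{equation}

Throughout, $C$ denotes constants which depend only on the theory and on some fixed auxiliary functions. They may change from line to line, and they also occur as exponents.

\section{Charged ground states and the Schwinger term}

Fix $q\ne0$ and write $\Delta=\Delta(q)$. Let $\psi$ be a unit vector with $Q\psi=q\psi$ and $H\psi=\Delta\psi$. Let $E_\nu$ be the spectral projection of $H$ for the value $\Delta+\nu$. In the sector of charge $q$, only $\nu\ge0$ occurs. In particular $D_e^-\psi=0$, and \eqref{sl2} gives
\begin{equation}\label{desc}
D_e\psi=E_1D_e\psi,\qquad\|D_e\psi\|^2=\Delta/2\qquad(|e|=1).
\end{equation}
The vector $\psi$ may carry spin, so we average over rotations. Let $\Psi\in L^2(SO(d),\cH)$ be the function $g\mapsto U(g)\psi$, where the Haar measure is normalized and operators on $\cH$ act pointwise. The state $\omega=(\Psi,\,\cdot\,\Psi)$ is invariant under $\R\times SO(d)$, and \eqref{desc} also holds for $\Psi$.

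The next constructions will be applied both to $J$ and to its bounded versions. We use the seminorm
\[
|a|_*=\max_{|m|\le N}\ \sup_{t,\ |x|\le2}(1+|t|)^{N+2}|\partial^ma(t,x)| .
\]

\begin{definition}
A linear map $Z$ from test forms to operators on $\cD$ is \emph{admissible} if $Z(\bar a)\subset Z(a)^*$, if it is covariant under time translations and commutes with the group generated by $Q$, and if $\|Z(a)\Psi\|$ is bounded by a multiple of $|a|_*$. For real $a,b$ we put
\[
[a,b]_Z=\im\,(Z(a)\Psi,Z(b)\Psi)=\tfrac1{2i}\,\omega([Z(a),Z(b)]).
\]
Let $O_a$ be the set of points of $M$ within distance $4\eps\sqrt{1+d}$ of $\supp a$. We say that $Z$ has \emph{range} $\eps$ if $Z(a)=0$ whenever $O_a$ is empty, and $[a,b]_Z=0$ whenever $O_a$ and $O_b$ are spacelike separated.
\end{definition}

The current $J$ is admissible and has every range. Put $\hat\varphi(\nu,x)=\int\varphi(t,x){\rm e}^{i\nu t}dt$, and let $\theta$ be a time independent one-form. By covariance, $E_\nu Z(\varphi\theta)\Psi$ vanishes if $\varphi$ is in the range of $\partial_t+i\nu$. It therefore depends only on $\hat\varphi(\nu,\cdot)$:
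\begin{equation}\label{modes}
E_\nu Z(\varphi\theta)\Psi=V^\theta_\nu(\hat\varphi(\nu,\cdot)),
\end{equation}
with a vector valued distribution $V_\nu^\theta$ of compact support in $\R^d$.

From now on $\lambda(x)=x_1$. For $v\in\R^d$ with $|v|\le\frac12$ we use the tilted time coordinate $s=t-v\cdot x$. The freedom to vary $v$ will be needed in Sec.~6. We define
\[
\mu_v^Z(\nu)=\|V_\nu^{d\lambda}({\rm e}^{i\nu v\cdot x})\|^2
\]
and, for real Schwartz functions $f,h$ on $\R$, the \emph{Schwinger term}
\begin{equation}\label{schw}
\Sigma_v(Z;f,h)=[\lambda f(s)ds,\ h(s)d\lambda]_Z-[f(s)ds,\ \lambda h(s)d\lambda]_Z .
\end{equation}

\begin{lemma}\label{sumrule}
\begin{itemize}
\item[\rm(a)] For admissible $Z$ one has $\Sigma_v(Z;f,h)=\im\sum_{\nu\ge0}\overline{\hat f(\nu)}\,\hat h(\nu)\,m(\nu)$, with numbers $m(\nu)$ which do not depend on $f$ and $h$.
\item[\rm(b)] If $f$ is even, then $\Sigma_v(J;f,f)=\sum_{\nu>0}\hat f(\nu)^2\,\mu_v^J(\nu)/\nu$.
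\item[\rm(c)] $\mu_v^J(1)\ge q^2/(C\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Fourier transform of $f(s)$ with respect to $t$ is $\hat f(\nu){\rm e}^{i\nu v\cdot x}$. Insert \eqref{modes} into \eqref{schw}.

(b) The forms $f(s)ds$ and $f(t)dt$ differ by the differential of a test function. Hence $J(f(s)ds)\Psi$ is a real multiple of $\Psi$, and the second bracket in \eqref{schw} vanishes. Conservation also gives $J(\lambda f'(s)ds)=-J(f(s)d\lambda)$ for all $f$. Thus $V_\nu^{d\lambda}=i\nu V_\nu^{\lambda ds}$ on the function ${\rm e}^{i\nu v\cdot x}$. The first bracket therefore receives no contribution from $\nu=0$, and the contribution $\hat f(\nu)^2\mu_v^J(\nu)/\nu$ from $\nu>0$.

(c) The sphere carries no rotation invariant vector field. So the invariance of $\omega$ and (H2) imply
\[
\omega(J(a))=\frac q{|S^{d-1}|}\int_Ma(\partial_t)\,dt\,dx .
\]
Take $a=h(s)d\lambda$ with $h$ real and $\hat h(1)=i$. Let $\xi=\xi_e$, where $e$ is the first basis vector. Since $a(\partial_t)=0$, the Lie derivative satisfies
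\[
(\mathcal L_\xi a)(\partial_t)=-a([\xi,\partial_t])=-h(s)\sin t\,|\nabla\lambda|^2 .
\]
Moreover $\int h(t-v\cdot x)\sin t\,dt=\cos(v\cdot x)\ge\frac12$. By covariance,
\[
|\omega([D_e,J(a)])|=|\omega(J(\mathcal L_\xi a))|\ge|q|/C .
\]
By \eqref{desc}, the left hand side is at most $2\|D_e\Psi\|\,\|E_1J(a)\Psi\|=(2\Delta\mu_v^J(1))^{1/2}$.
\end{proof}

To bound the Schwinger term from above we write it as a sum of local terms. A smooth function will be called \emph{Gevrey} if $|\partial^mu|\le C^{|m|+1}m!^2$. We fix real Gevrey functions $\chi$ and $\eta$. The function $\chi$ is supported in $[-1,1]$ and satisfies $\sum_{j\in\Z}\chi(\cdot-j)=1$, so that $\int\chi=1$. In several variables, $\chi$ stands for the product over the coordinates. The function $\eta$ is supported in the unit ball and equals $1$ on the ball of radius $\frac12$.

Given $L\ge1$, we call $a$ a \emph{cell form} at $(p,\eps)$ if
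\begin{equation}\label{cell}
\supp a^{p,\eps}\subset B_{CL}(0),\qquad|\partial^ma^{p,\eps}|\le L\,C^{|m|+1}m!^2 .
\end{equation}
We write $f_\eps(s)=\eps^{-1}f(s/\eps)$.

\begin{lemma}\label{cells}
Let $0<\eps\le1$, and let $f,h$ be real Gevrey functions supported in $[-L,L]$, with Gevrey constants independent of $L$.
\begin{itemize}
\item[\rm(a)] There are at most $C\eps^{1-d}$ pairs $a_n,b_n$ of real cell forms at points $(p_n,\eps)$ such that, for every admissible $Z$ of range $\eps$,
\[
\Sigma_v(Z;f_\eps,h_\eps)=\eps\sum_n[a_n,b_n]_Z .
\]
\item[\rm(b)] If $f=F'$, with $F$ of the same kind as $f$, then
\[
\Sigma_v(Z;f_\eps,h_\eps)+[F(s/\eps)d\lambda,\ h_\eps(s)d\lambda]_Z
\]
has a representation of the same form in which every $a_n$ is the differential of a compactly supported function.
\end{itemize}
\end{lemma}

\begin{proof}
For $\alpha\in\Z^d$ put
\[
x_\alpha=\eps\alpha,\quad\lambda_\alpha=\lambda(x_\alpha),\quad p_\alpha=(v\cdot x_\alpha,x_\alpha),\quad\chi_\alpha(x)=\chi(x/\eps-\alpha).
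\]
Insert $1=\sum_\alpha\chi_\alpha$ into the second entries of \eqref{schw}. Only the $O(\eps^{1-d})$ points $x_\alpha$ within distance $C\eps$ of the sphere contribute. By bilinearity, the term with index $\alpha$ equals
\begin{equation}\label{alpha}
[(\lambda-\lambda_\alpha)f_\eps ds,\ \chi_\alpha h_\eps d\lambda]_Z-[f_\eps ds,\ (\lambda-\lambda_\alpha)\chi_\alpha h_\eps d\lambda]_Z .
\end{equation}
All four forms are supported in $|s|\le L\eps$. Two points of this slab satisfy $|t-t'|\le\frac12|x-x'|+2L\eps$. Hence there is a constant $C_1$ such that the brackets are unchanged if their first entries are modified within the part of the slab where $|x-x_\alpha|\ge\frac12C_1L\eps$.

(a) Multiply the first entries by $\eta_\alpha=\eta((x-x_\alpha)/(C_1L\eps))$. At $(p_\alpha,\eps)$, the rescaling of $f_\eps ds$ is $f(\sigma)d\sigma$, where $\sigma=y_0-\sum_jv_jy_j$. That of $h_\eps d\lambda$ is $h(\sigma)dy_1$, and $\lambda-\lambda_\alpha=\eps y_1$. So each bracket is $\eps$ times a bracket of cell forms.

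(b) Put $K=F(s/\eps)$, so that $dK=f_\eps ds$. Adding $[Kd\lambda,\chi_\alpha h_\eps d\lambda]_Z$ to \eqref{alpha} turns the two first entries into $d((\lambda-\lambda_\alpha)K)$ and $dK$. Replace them by $d(\eta_\alpha(\lambda-\lambda_\alpha)K)$ and $d(\eta_\alpha K)$, and conclude as before.
\end{proof}

This already gives a power law in every dimension, and the optimal one in $d=3$.

\begin{theorem}\label{three}
Assume {\rm(H1)--(H3)}. Then, for $q\ne0$,
\begin{equation}\label{crude}
q^2\le C\,\Delta(q)^{d-1}\,\big(\log(2+\Delta(q))\big)^{2k_0}.
\end{equation}
In particular, if $d=3$ and $k_0=0$, there is $c>0$ with $H\ge c|Q|$.
\end{theorem}

\begin{proof}
Take $v=0$, $L=1$ and $\eps=(1+\Delta)^{-1}$. Let $f\ge0$ be an even Gevrey function supported in $[-1,1]$, with $\int f=1$. Then $\hat f(\eps)\ge\frac12$, and Lemma~\ref{sumrule} gives $\Sigma_0(J;f_\eps,f_\eps)\ge q^2/(C\Delta)$. By Lemma~\ref{cells}(a) and (H3), the same quantity is at most $C\eps^{2-d}(1+|\log\eps|)^{2k_0}$. Now use $\Delta\ge\delta$.
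\end{proof}

\section{Charged ground states at short distances}

We next compare $\omega$ with the vacuum on bounded observables. All elements of the algebras $\cA(O)$ preserve the charge.

\begin{theorem}\label{local}
Assume {\rm(H1), (H2)} and {\rm(H4)}. There are $C,r_0>0$, independent of $q$, such that for $r\le r_0$ and $A\in\cA(B_r(p))$ with $0\le A\le1$,
\begin{equation}\label{hell}
\big|\,\omega(A)^{1/2}-(\Omega,A\Omega)^{1/2}\big|\le C\,(\Delta r^{d-2})^{1/2}.
\end{equation}
Consequently, every selfadjoint $R\in\cA(B_r(p))$ satisfies
\begin{equation}\label{detector}
|\omega(R)|\le2\|R\Omega\|+C\,\|R\|\,\Delta r^{d-2}.
\end{equation}
\end{theorem}

\begin{proof}
After doubling $r$ and translating in time we may assume $p=(0,e)$ with $|e|=1$. We first show that
\begin{equation}\label{bog}
|(D_e\Psi,A\Psi)|^2\le C\,\Delta\,r^{d-2}\,\omega(A^2).
\end{equation}
Put $A_g=U(g)AU(g)^{-1}$ for $g\in SO(d)$, and $X_j=\int(ge)_jA_g\,dg$. Let $D_1,\dots,D_d$ be the generators belonging to the basis vectors of $\R^d$. Then
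\[
(D_e\Psi,A\Psi)=\int(D_{ge}\psi,A_g\psi)\,dg=\sum_j(D_j\psi,X_j\psi).
\]
By \eqref{desc} it suffices to prove $\|E_1X_j\psi\|^2\le Cr^{d-2}\omega(A^2)$.

Let $\phi\ge0$ be smooth, even and supported in $[-1,1]$, with $\int\phi=1$. For an operator $Y$ write $\bar Y=\int\phi(t)\,{\rm e}^{irtH}Y{\rm e}^{-irtH}dt$, so that $\bar Y\psi=\hat\phi(r(H-\Delta))Y\psi$. We have $\hat\phi(r)\ge\frac12$, and $H-\Delta\ge0$ in the sector of charge $q$. Therefore
\begin{align*}
\tfrac14\|E_1X_j\psi\|^2&\le(\bar X_j\psi,(H-\Delta)\bar X_j\psi)\\
&=\iint(ge)_j(g'e)_j\,\re\,(\bar A_g\psi,(H-\Delta)\bar A_{g'}\psi)\,dg\,dg' .
\end{align*}
The real part in the integrand equals $\frac12(\psi,[\bar A_g,[H,\bar A_{g'}]]\psi)$. The operators $\bar A_g$ and $[H,\bar A_g]$ belong to $\cA(B_{2r}(0,ge))$. Hence the integrand vanishes unless $|ge-g'e|\le Cr$, and for fixed $g$ this restricts $g'$ to a set of measure at most $Cr^{d-1}$. The integrand is also bounded by $Cr^{-1}\|A_g\psi\|\,\|A_{g'}\psi\|$. Since $\int\|A_g\psi\|^2dg=\omega(A^2)$, the Cauchy--Schwarz inequality gives \eqref{bog}.

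Now let $A_\tau$, $\tau\ge0$, be the transform of $A$ under the flow of $\xi_e$. It belongs to $\cA(B_{Cr{\rm e}^{-\tau}}(p))$. The function $W(\tau)=\omega(A_\tau)$ is continuously differentiable, with $|W'(\tau)|\le2|(D_e\Psi,A_\tau\Psi)|$. By \eqref{bog} and $A_\tau^2\le A_\tau$,
\[
|W'(\tau)|\le C\,(\Delta r^{d-2})^{1/2}\,{\rm e}^{-(d-2)\tau/2}\,W(\tau)^{1/2}.
\]
As $d>2$, the total variation of $W^{1/2}$ on $[0,\infty)$ is at most $C(\Delta r^{d-2})^{1/2}$.

It remains to show that $W(\tau)\to(\Omega,A\Omega)$. The dilations and the Minkowski time translations form an $ax+b$ group, and $P_0$ has trivial kernel on $\Omega^\perp$. So $D_e$ has absolutely continuous spectrum on $\Omega^\perp$, and the dilations converge weakly to the projection onto $\Omega$. For $Y\in\cA(B_{Cr}(p))'$ this gives
\[
(Y\Omega,A_\tau Y\Omega)=(Y^*Y\Omega,A_\tau\Omega)\ \longrightarrow\ \|Y\Omega\|^2(\Omega,A\Omega).
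\]
The vectors $Y\Omega$ are dense by (H4). Hence $A_\tau$ converges weakly to the number $(\Omega,A\Omega)$, and \eqref{hell} follows.

To obtain \eqref{detector}, apply \eqref{hell} to $A=|R|/\|R\|$ and use $(\Omega,|R|\Omega)\le\|R\Omega\|$.
\end{proof}

It will be important that \eqref{detector} contains $\Delta r^{d-2}$ itself, and not its square root.

\section{The truncated current}

In this section and the next we assume (H1)--(H4), we let $\Delta$ be large, and we take
\[
L=(\log\Delta)^3,\qquad\Delta^{-1}\le\eps\le\Delta^{-1/(d-2)} .
\]
In particular $L\eps$ is small, and the logarithmic factor in (H3) is at most $L^C$. A quantity is \emph{negligible} if its norm is $O(\Delta^{-n})$ for every $n$, uniformly in $\eps$, $v$ and the other data. For example, $\Delta^C\exp(-L^{1/2}/C)$ is negligible.

A unit vector will be called \emph{soft} if its spectral support with respect to $H$ lies in $[0,1/\eps]$. The vacuum is soft, and for $\eps=1/\Delta$ so are the vectors $U(g)\psi$. We shall consider forms satisfying, for some $p$,
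\begin{equation}\label{rough}
\supp a^{p,\eps}\subset B_{CL}(0),\qquad|\partial^ma^{p,\eps}|\le(CL)^{|m|+1}m!^2 .
\end{equation}
These include the cell forms. The following estimate is proved in Appendix~A.

\begin{lemma}\label{moments}
There is a constant $C_2$ such that, for $n\ge1$, soft $\Phi$ and forms $a_1,\dots,a_n$ satisfying \eqref{rough} at arbitrary points $p_1,\dots,p_n$,
\[
\|(1+\eps H)^kJ(a_1)\cdots J(a_n)\Phi\|\le(nL)^{C_2n}.
\]
\end{lemma}

Put $\Lambda=L^{2C_2+1}$. For a closed operator $B$ let $B_\Lambda=B\,1_{[0,\Lambda]}(|B|)$.

\begin{lemma}\label{trunc}
Let $a,b$ satisfy \eqref{rough}, and let $B$ be the closure of $J(a)$. Let $\Phi'$ be $\Phi$ or $J(b)\Phi$, with $\Phi$ soft. Then the vectors
\[
(B-B_\Lambda)\Phi',\qquad(B^*-B_\Lambda^*)\Phi',\qquad(B^*B-B_\Lambda^*B_\Lambda)\Phi'
\]
are negligible.
\end{lemma}

\begin{proof}
By the spectral theorem, the first and third vectors have norm at most $\Lambda^{2-2n}\|(B^*B)^n\Phi'\|$ for every $n\ge1$. Since $B_\Lambda^*=B^*1_{[0,\Lambda]}(|B^*|)$, the second satisfies the same bound with $BB^*$ in place of $B^*B$. On $\cD$ we have $B^*=J(\bar a)$. Take $n=\lfloor L/3\rfloor$. By Lemma~\ref{moments}, all three norms are at most
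\[
\Lambda^{2-2n}L^{2C_2(2n+1)}=L^{6C_2+2-2n}.\qedhere
\]
\end{proof}

The operator $B_\Lambda$ is not linear in $a$. We restore linearity by truncating the terms of a local Fourier expansion.

\begin{proposition}\label{bounded}
There is an admissible map $J^\eps$ of range $\eps$, with $J^\eps(a)\in\cA(O_a)$, which has the following properties.
\begin{itemize}
\item[\rm(a)] $\|J^\eps(a)\|\le\Delta^C|a|_*$ for all test forms $a$.
\item[\rm(b)] If $a,b$ are cell forms and $\Phi$ is soft, then $\|J^\eps(a)\|\le L^C$, and the vectors
\[
(J(a)-J^\eps(a))\Phi,\qquad(J(a)J(b)-J^\eps(a)J^\eps(b))\Phi
\]
are negligible.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tilde\chi$ be a real Gevrey function supported in $[-2,2]^{1+d}$ and equal to $1$ on $[-1,1]^{1+d}$. Let $(e_m)$ be a real orthonormal trigonometric basis of the one-forms on $[-\pi,\pi]^{1+d}$, and let $|m|$ denote the frequency of $e_m$. For $p=(\eps\tau,\eps\alpha)$ with $\tau\in\R$ and $\alpha\in\Z^d$, let $e_{m,p}$ be the form whose rescaling at $(p,\eps)$ is $\tilde\chi e_m$. Put $c_m(a;p)=(e_m,\chi a^{p,\eps})_{L^2}$. The properties of $\chi$ give
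\begin{equation}\label{fourier}
a=\int d\tau\sum_\alpha\sum_mc_m(a;p)\,e_{m,p}.
\end{equation}
Let $T_{m,p}=\frac12(B_\Lambda+B_\Lambda^*)$, where $B$ is the closure of $J(e_{m,p})$. It vanishes if the support of $e_{m,p}$ misses $M$. Define
\begin{equation}\label{Jeps}
J^\eps(a)=\int d\tau\sum_\alpha\sum_{|m|\le L}c_m(a;p)\,T_{m,p}.
\end{equation}
The operators $T_{m,p}$ are selfadjoint, bounded by $\Lambda$, and covariant under time translations. This gives the localization, admissibility and both norm bounds. The statement about the range follows from (H4).

Now let $a$ be a cell form, and let $\Phi'$ be $\Phi$ or $J(b)\Phi$. Only a set of $(\tau,\alpha)$ of measure $L^C$ contributes to \eqref{fourier}, and \eqref{cell} implies
\[
|c_m(a;p)|\le CL\exp(-|m|^{1/2}/C).
\]
By (H3) and Lemma~\ref{moments}, $\|J(e_{m,p})\Phi'\|\le L^C(1+|m|)^N$. So the terms with $|m|>L$ contribute negligibly to $J(a)\Phi'$. For $|m|\le L$ the forms $e_{m,p}$ satisfy \eqref{rough}, and $(J(e_{m,p})-T_{m,p})\Phi'$ is negligible by Lemma~\ref{trunc}. Hence $(J(a)-J^\eps(a))\Phi'$ is negligible. The claim about products follows from
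\[
J(a)J(b)-J^\eps(a)J^\eps(b)=(J(a)-J^\eps(a))J(b)+J^\eps(a)(J(b)-J^\eps(b)).\qedhere
\]
\end{proof}

The truncated current is neither conserved nor independent of $\eps$. Both defects almost annihilate the vacuum, so Theorem~\ref{local} controls them in the charged state.

\begin{corollary}\label{compare}
Let $a,b$ be cell forms at $(p,\eps)$, real in {\rm(a), (b)} and {\rm(d)}.
\begin{itemize}
\item[\rm(a)] If $\eps\ge2/\Delta$, then $\big|[a,b]_{J^\eps}-[a,b]_{J^{\eps/2}}\big|\le L^C\Delta\eps^{d-2}$.
\item[\rm(b)] If $a=d\varphi$ with compactly supported $\varphi$, then $\big|[a,b]_{J^\eps}\big|\le L^C\Delta\eps^{d-2}$.
\item[\rm(c)] $\|J(b)\Psi\|^2\ge\|J^\eps(b)\Psi\|^2-L^C\Delta\eps^{d-2}$.
\item[\rm(d)] If $\eps=1/\Delta$, then $[a,b]_J-[a,b]_{J^\eps}$ is negligible.
\end{itemize}
\end{corollary}

\begin{proof}
Let $B$ be the closure of $J(b)$. For (a), (b) and (c) consider, respectively,
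\begin{align*}
R&=i[J^\eps(a),J^\eps(b)]-i[J^{\eps/2}(a),J^{\eps/2}(b)],\\
R&=i[J^\eps(a),J^\eps(b)],\\
R&=B_\Lambda^*B_\Lambda-J^\eps(b)^*J^\eps(b).
\end{align*}
Each $R$ is selfadjoint, belongs to $\cA(B_{CL\eps}(p))$, and has norm at most $L^C$. In each case $R\Omega$ is negligible, by Proposition~\ref{bounded} and Lemma~\ref{trunc}. Here we use in (a) that $a,b$ are also cell forms at $(p,\eps/2)$, and in (b) that $J(a)=0$. So \eqref{detector} gives $|\omega(R)|\le L^C\Delta\eps^{d-2}$. This proves (a) and (b). It also proves (c), since $\|B\Psi\|\ge\|B_\Lambda\Psi\|$. Statement (d) is Proposition~\ref{bounded}(b) applied to the soft vectors $U(g)\psi$.
\end{proof}

\section{The Schwinger term under a change of scale, and the bound on the charge}

We now choose the time profile so that halving $\eps$ adds a square. Call a function \emph{regular} if
\[
|\partial^mu(y)|\le C^{|m|+1}m!^2\exp(-|y|^{1/2}/C).
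\]
Fourier transforms of compactly supported Gevrey functions are regular.

Let $\vartheta$ be a real Gevrey function on $[0,\infty)$ which equals $0$ on $[0,1]$ and $\pi/2$ on $[2,\infty)$. Define real regular functions $f,h,F$ by
\[
\hat f(\nu)=\cos\vartheta(|\nu|),\qquad\hat h(\nu)=\sin\vartheta(|\nu|)\cos\vartheta(|\nu|/2),\qquad\hat F(\nu)=i\hat h(\nu)/\nu .
\]
Then $f$ and $h$ are even, $\hat h$ is supported in $1\le|\nu|\le4$, $F'=h$, and
\begin{equation}\label{LP}
\hat f(\nu/2)^2-\hat f(\nu)^2=\hat h(\nu)^2 .
\end{equation}

These profiles do not have compact support, but Lemma~\ref{cells} remains valid for them up to negligible errors. Indeed, replace $f$ and $F$ by their products with $\eta(\cdot/L)$, and $h$ by the derivative of $F\eta(\cdot/L)$. The forms in question change by amounts that are negligible in $|\cdot|_*$. For $Z=J$ and $Z=J^\eps$ we have $\|Z(a)\Psi\|\le\Delta^C|a|_*$, by (H3) and Proposition~\ref{bounded}(a). So the brackets change negligibly.

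Let $w$ be a real Gevrey function on $\R^d$, supported in $|v|\le\frac12$, with $\int w^2=1$. For admissible $Z$ put
\begin{align*}
S(Z;\eps)&=\int w(v)^2\,\Sigma_v(Z;f_\eps,f_\eps)\,dv,\\
\Gamma(Z;\eps)&=\int w(v)^2\sum_{\nu>0}\hat h(\eps\nu)^2\,\frac{\mu_v^Z(\nu)}\nu\,dv .
\end{align*}
For fixed $v$, the sum in $\Gamma$ is the squared norm of a current smeared over the whole sphere. The average over $v$ turns it into an integral of squares of almost local currents.

\begin{lemma}\label{squares}
There is a regular function $u$ on $\R^{1+d}$ with the following property. For $z\in\R^d$ let $b_z$ be the form whose rescaling at $((0,z),\eps)$ is $u\,dy_1$. Then, for every admissible $Z$,
\[
\Gamma(Z;\eps)=\eps^{1-d}\int_{\R^d}\|Z(b_z)\Psi\|^2\,dz .
\]
\end{lemma}

\begin{proof}
Define $\varphi_z$ by $\hat\varphi_z(\nu,x)=0$ for $\nu\le0$ and
\[
\hat\varphi_z(\nu,x)=(2\pi)^{-d/2}\,\nu^{(d-1)/2}\,\hat h(\eps\nu)\int w(v)\,{\rm e}^{i\nu v\cdot(x-z)}dv\qquad(\nu>0).
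\]
Then $\varphi_z(t,x)=\eps^{-(d+1)/2}u(t/\eps,(x-z)/\eps)$ with a fixed function $u$. The substitution $\ell=\nu v$ shows that the Fourier transform of $u$ is, up to a constant and reflections, $1_{\nu>0}\,\nu^{-(d+1)/2}\hat h(\nu)w(\ell/\nu)$. This is Gevrey with compact support, so $u$ is regular. Moreover $\varphi_zd\lambda=\eps^{(1-d)/2}b_z$.

By \eqref{modes}, for $\nu>0$,
\[
E_\nu Z(\varphi_zd\lambda)\Psi=(2\pi)^{-d/2}\nu^{(d-1)/2}\hat h(\eps\nu)\int w(v)\,{\rm e}^{-i\nu v\cdot z}\,V_\nu^{d\lambda}({\rm e}^{i\nu v\cdot x})\,dv .
\]
Plancherel's theorem in $z$ gives
\[
\int\|E_\nu Z(\varphi_zd\lambda)\Psi\|^2dz=\frac{\hat h(\eps\nu)^2}\nu\int w(v)^2\mu_v^Z(\nu)\,dv .
\]
Now sum over $\nu$.
\end{proof}

\begin{proposition}\label{step}
For $2/\Delta\le\eps\le\Delta^{-1/(d-2)}$ one has
\begin{itemize}
\item[\rm(a)] $S(J;\eps/2)-S(J;\eps)=\Gamma(J;\eps)$,
\item[\rm(b)] $\big|S(J^{\eps/2};\eps/2)-S(J^\eps;\eps)-\Gamma(J^\eps;\eps)\big|\le L^C\Delta$,
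\item[\rm(c)] $\Gamma(J;\eps)\ge\Gamma(J^\eps;\eps)-L^C\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) This follows from Lemma~\ref{sumrule}(b) and \eqref{LP}.

(b) Apply Lemma~\ref{cells}(a) at the scale $\eps$ to the profile $2f(2\,\cdot)$. Both $J^\eps$ and $J^{\eps/2}$ have range $\eps$. So Corollary~\ref{compare}(a) gives
\[
|S(J^{\eps/2};\eps/2)-S(J^\eps;\eps/2)|\le\eps\cdot\eps^{1-d}\cdot L^C\Delta\eps^{d-2}=L^C\Delta .
\]
Next, Lemma~\ref{sumrule}(a) and \eqref{LP} give the exact identity
\[
S(J^\eps;\eps/2)-S(J^\eps;\eps)=\int w(v)^2\,\Sigma_v(J^\eps;h_\eps,h_\eps)\,dv .
\]
By Lemma~\ref{cells}(b) and Corollary~\ref{compare}(b), $\Sigma_v(J^\eps;h_\eps,h_\eps)$ differs by at most $L^C\Delta$ from
\[
-[F(s/\eps)d\lambda,\ h_\eps(s)d\lambda]_{J^\eps}=\sum_{\nu>0}\hat h(\eps\nu)^2\,\frac{\mu_v^{J^\eps}(\nu)}\nu .
\]
The last equality follows from \eqref{modes}, since $F(\cdot/\eps)$ has the Fourier transform $i\hat h(\eps\nu)/\nu$. Averaging over $v$ proves (b).

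(c) We use Lemma~\ref{squares}. Let $\rho(z)$ be the distance from $z$ to the sphere. Only cubes meeting $M$ contribute to \eqref{Jeps}, and $u$ is regular. Therefore
\[
\|J^\eps(b_z)\|\le\Delta^C\exp\big(-(\rho(z)/\eps)^{1/2}/C\big).
\]
So the region $\rho(z)>L\eps$ contributes negligibly to $\Gamma(J^\eps;\eps)$. Its contribution to $\Gamma(J;\eps)$ is nonnegative.

The remaining region has volume at most $CL\eps$. There we replace $u$ by $u\,\eta(\cdot/L)$. This costs a negligible error and turns $b_z$ into a cell form. By Corollary~\ref{compare}(c), the total loss is at most $\eps^{1-d}\cdot L\eps\cdot L^C\Delta\eps^{d-2}\le L^{C+1}\Delta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{final}
Let $d\ge3$ and assume {\rm(H1)--(H4)}. There are $c>0$ and $\kappa\ge0$ such that
\[
\Delta(q)\ge c\,|q|\,\big(\log(2+|q|)\big)^{-\kappa}
\]
for all $q$ in the spectrum of $Q$. In particular, for every $\alpha<1$ there is $c_\alpha>0$ with $H\ge c_\alpha|Q|^\alpha$.
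\end{theorem}

\begin{proof}
First let $\Delta=\Delta(q)$ be large. Let $m\ge0$ be the largest integer with $2^m/\Delta\le\Delta^{-1/(d-2)}$, and put $\eps_j=2^{m-j}/\Delta$ for $0\le j\le m$. Then $m\le\log_2\Delta$ and $\eps_0^{2-d}\le C\Delta$. Consider
\[
X_j=S(J;\eps_j)-S(J^{\eps_j};\eps_j).
\]
By Proposition~\ref{step}, for $j<m$,
\[
X_j-X_{j+1}\le\Gamma(J^{\eps_j};\eps_j)-\Gamma(J;\eps_j)+L^C\Delta\le2L^C\Delta .
\]
Since $\eps_m=1/\Delta$, Lemma~\ref{cells}(a) and Corollary~\ref{compare}(d) show that $X_m$ is negligible. Hence $X_0\le L^C\Delta$.

Lemma~\ref{cells}(a) and the norm bound in Proposition~\ref{bounded}(b) give
\[
|S(J^{\eps_0};\eps_0)|\le L^C\eps_0^{2-d}\le L^{C+1}\Delta .
\]
On the other hand $\hat f(\eps_0)=1$, so Lemma~\ref{sumrule}(b) and (c) give $S(J;\eps_0)\ge q^2/(C\Delta)$. Altogether $q^2\le L^C\Delta^2$, that is,
\[
|q|\le\Delta\,(\log\Delta)^{\kappa}
\]
for some $\kappa$. If $\Delta\le|q|$, we may replace $\log\Delta$ by $\log|q|$, which gives the claim. If $\Delta>|q|$, there is nothing to prove.

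By \eqref{crude}, only finitely many $q$ have $\Delta(q)$ below a given threshold. Since $\Delta(q)>0$ for $q\neq0$, these are covered by decreasing $c$.
\end{proof}

\section{Conclusion and outlook}

We have shown that a conserved current prevents the lowest scaling dimension from growing like a power of the charge smaller than one. The argument uses locality, conformal symmetry, energy bounds and the fact that the state minimizes the energy in its sector. It does not require the state to be a superfluid, to be rotation invariant, or to have a macroscopic limit. It applies to every $U(1)$ subgroup of a compact symmetry group whose current satisfies (H2)--(H4). In the situation of Theorem~\ref{three} with $d=3$ and $k_0=0$, it shows that the vacuum remains a ground state of $H-\mu Q$ for small chemical potentials $\mu$.

The strictly linear bound in $d\ge4$ remains open. In our proof the logarithm arises from the thresholds $L^C$ and from the number of scales, each of which is allowed an error of order $\Delta$. Removing it would seem to require an improvement of \eqref{detector} for $r\ll\Delta^{-1/(d-2)}$. We also make no claim about exponents between $1$ and $d/(d-1)$, or about the convexity of $\Delta(q)$ itself.

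\appendix

\section{Moments of the smeared current}

In this appendix we prove Lemma~\ref{moments}. Let $a$ satisfy \eqref{rough}, and let $\tilde a(\nu,y_1,\dots,y_d)$ be the Fourier transform of $a^{p,\eps}$ with respect to $y_0$. Integrating by parts $j$ times gives
\[
|\nu|^j\,|\partial^m\tilde a|\le L^C(CL)^j\,j!^2\qquad(|m|\le N),
\]
where $\partial^m$ may act on all variables, including $\nu$. Optimizing over $j$, we obtain $|\partial^m\tilde a|\le L^C\exp(-|\nu/L|^{1/2}/C)$.

Decompose $a=\sum_{l\in\Z}a^{(l)}$ by multiplying $\tilde a$ with $\chi(\nu/L-l)$. Then, for some $\gamma>0$,
\[
\|(a^{(l)})^{p,\eps}\|_N\le L^C\exp(-\gamma|l|^{1/2}).
\]
By covariance, $J(a^{(l)})$ changes the energy by at most $(|l|+1)L/\eps$.

Apply this decomposition to $a_1,\dots,a_n$. Consider the term with indices $l_1,\dots,l_n$, and put $\ell=\sum_i|l_i|$. Since $\Phi$ is soft, all intermediate vectors have spectral support in the set where
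\[
1+\eps H\le2+L(n+\ell)\le3nL(1+\ell).
\]
Using (H3) $n$ times, we find, with $K=k(n+1)$,
\[
\|(1+\eps H)^kJ(a_1^{(l_1)})\cdots J(a_n^{(l_n)})\Phi\|\le L^{Cn}(3nL)^K(1+\ell)^K\exp\Big(-\gamma\sum_i|l_i|^{1/2}\Big).
\]
Now $(1+\ell)^K\le(CK)^{2K}\exp(\frac\gamma2\ell^{1/2})$ and $\ell^{1/2}\le\sum_i|l_i|^{1/2}$. So the right hand side is at most
\[
(nL)^{Cn}\prod_i\exp\big(-\tfrac\gamma2|l_i|^{1/2}\big).
\]
Summing over $l_1,\dots,l_n$ produces a factor $C^n$, which proves the lemma.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AP} O.~Aharony, E.~Palti, \emph{On convexity of charged operators in CFTs and the weak gravity conjecture}, arXiv:2108.04594.
\bibitem{BS} N.~N.~Bogoliubov, D.~V.~Shirkov, \emph{Introduction to the Theory of Quantized Fields}, Interscience, New York, 1959.
\bibitem{CTT} H.~Casini, E.~Test\'e, G.~Torroba, \emph{Relative entropy and the RG flow}, JHEP 03 (2017) 089.
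\bibitem{CFGMR} T.~Cohen, I.~Fadakar, A.~Gomes, A.~Monin, R.~Rattazzi, \emph{Superadditivity at large charge}, arXiv:2503.16603.
\bibitem{CRS} G.~Cuomo, L.~Rastelli, A.~Sharon, \emph{Moduli spaces in CFT: large charge operators}, arXiv:2406.19441.
\bibitem{FH} K.~Fredenhagen, J.~Hertel, \emph{Local algebras of observables and pointlike localized fields}, Commun.\ Math.\ Phys.\ 80 (1981) 555.
\bibitem{HORW} S.~Hellerman, D.~Orlando, S.~Reffert, M.~Watanabe, \emph{On the CFT operator spectrum at large global charge}, JHEP 12 (2015) 071.
\bibitem{JMZ} D.~Jafferis, B.~Mukhametzhanov, A.~Zhiboedov, \emph{Conformal bootstrap at large charge}, arXiv:1710.11161.
\bibitem{KM} K.~Kiaee, A.~Monin, \emph{Spinning the large-charge bootstrap: parity-even operators}, arXiv:2607.09550.
\bibitem{KMPR} Z.~Komargodski, M.~Mezei, S.~Pal, A.~Raviv-Moshe, \emph{Spontaneously broken boosts in CFTs}, arXiv:2102.12583.
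\bibitem{LM} M.~L\"uscher, G.~Mack, \emph{Global conformal invariance in quantum field theory}, Commun.\ Math.\ Phys.\ 41 (1975) 203.
\bibitem{MW} N.~D.~Mermin, H.~Wagner, \emph{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys.\ Rev.\ Lett.\ 17 (1966) 1133.
\bibitem{MPRS} A.~Monin, D.~Pirtskhalava, R.~Rattazzi, F.~K.~Seibold, \emph{Semiclassics, Goldstone bosons and CFT data}, arXiv:1611.02912.
\bibitem{OP} D.~Orlando, E.~Palti, \emph{Goldstone bosons and convexity}, arXiv:2303.02178.
\bibitem{PTR} A.~Paramekanti, N.~Trivedi, M.~Randeria, \emph{Upper bounds on the superfluid stiffness of disordered systems}, arXiv:cond-mat/9801053.
\bibitem{PS} F.~K.~Popov, A.~Sharon, \emph{Towers of operators in CFTs and convexity bounds at large charge}, arXiv:2607.28726.
\bibitem{Schwinger} J.~Schwinger, \emph{Field theory commutators}, Phys.\ Rev.\ Lett.\ 3 (1959) 296.
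\bibitem{SW} A.~Sharon, M.~Watanabe, \emph{A counterexample to the CFT convexity conjecture}, arXiv:2301.08262.
\bibitem{Stringari} S.~Stringari, \emph{Sum rules and Bose--Einstein condensation}, arXiv:cond-mat/9311024.
\end{thebibliography}

\end{document}
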